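# A Nash–Moser theorem for Hölder continuous multifunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ngai and Théra proved a local surjection theorem for multifunctions between graded Fréchet spaces, assuming that the linearised estimates lose no derivatives in the base point. We first strengthen their theorem and obtain the optimal radius. Our main result, for spaces with smoothing operators, allows any finite loss in the base point. It replaces the usual tame bounds on first and second derivatives by Hölder continuity, with any positive exponent. Smooth data have smooth solutions, and the loss of regularity is that of the linearised problem. Examples show that Hölder continuity and our regularity threshold are both sharp.

## 1. Introduction

### 1.1 Known results

We want to solve $y\in F(x)$ near a known solution. We are given that the linearised problem at $x$, with right side $v$, has a solution $u$ with

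$$\|u\|_k\le a_k\big(\|v\|_{k+d}+\|x\|_{k+\ell}\|v\|_{d_0}\big),\qquad k\in\mathbb N=\{0,1,\dots\}.\tag{1}$$

**No loss in the base point.** Ekeland [E2] treated Gâteaux differentiable maps when the term containing $x$ is absent. Ngai and Théra [NT, Theorem 2] extended this to closed multifunctions with a "standard" target space. They allow a term $\|x\|_{k-d}\|v\|_d$ whose coefficient is bounded in $k$.

Ivanov and Zlateva [IZ1] obtained estimates in all seminorms for multifunctions under a compactness assumption. They left base-point dependent estimates for future work. Related results are in [CFR, IZ2, IQZ].

**Loss $\ell>0$.** The classical Nash–Moser theorems require a single-valued map with a tame second derivative; see [Ha]. In that setting the sharp loss of regularity is due to Hörmander [Hö] in Hölder spaces and to Baldi and Haus [BH] in Sobolev spaces.

The strongest surjection theorem we know without second derivatives is that of Ekeland and Séré [ES]. They consider Gâteaux differentiable maps $F_\varepsilon$, with $F_\varepsilon(0)=0$, between scales with smoothing projections. After a shift of indices, they assume

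$$\|DF_\varepsilon(x)u\|_k\le a\big(\|u\|_{k+m}+\|x\|_{k+m}\|u\|_m\big),\tag{2}$$

and a linear right inverse satisfying (1) with $d_0=d$ and constants $O(\varepsilon^{-g})$, where $g>0$. For $s>s_1\ge\max(m,\ell)$ and $g'>g$, they solve $F_\varepsilon(x)=y$ when $\|y\|_{s+d}\le c\,\varepsilon^{g'}$, with

$$\|x\|_{s_1}\le C\varepsilon^{-g'}\|y\|_{s+d}.\tag{3}$$

We know of no general theorem with $\ell>0$ for multifunctions, or for maps that are not locally Lipschitz.

### 1.2 Setting

Let $X,Y$ be graded Fréchet spaces: their topologies are given by nondecreasing sequences of seminorms $\|\cdot\|_k$. Put

$$U=\{x\in X:\|x\|_{k_0}<\rho\},\qquad 0<\rho\le\infty.$$

Throughout, $F:U\rightrightarrows Y$ is a multifunction whose graph $G$ is closed in $U\times Y$ and contains $(0,0)$.

A **variation** at $(x,y)\in G$ towards $v\in Y$ is a sequence $(h_i,u_i,v_i)$ such that

$$0<h_i\to0,\qquad v_i\to v,\qquad (x+h_iu_i,\;y+h_iv_i)\in G.$$

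If $v$ belongs to the contingent derivative $DF(x,y)(u)$, there is a variation with $u_i\to u$. As in [Fr, IZ1], we do not require the $u_i$ to converge.

### 1.3 Results

The first theorem needs no further structure on the spaces.

**Theorem 1.** *Let $V$ be an open convex neighbourhood of $0$ in $Y$. Let $\alpha_k,\alpha_k'$ be continuous seminorms on $Y$, and let $\chi_k:Y\to[1,\infty)$ be arbitrary functions. Suppose that at every $(x,y)\in G$ with $y\in V$, and towards every $v\in Y$, there is a variation with*

$$\limsup_i\|u_i\|_k\le\alpha_k(v)+\alpha'_k(v)\|x\|_k\quad(k\in\mathbb N),\qquad
\sup_{i,k}\frac{\|u_i\|_k+\|v_i\|_k}{\chi_k(v)(1+\|x\|_k+\|y\|_k)}<\infty.\tag{4}$$

*Put $R_k(y)=\alpha_k(y)\int_0^1\exp(t\alpha_k'(y))\,dt$. Let $y\in V$ satisfy $R_{k_0}(y)<\rho$. Then for every $K\in\mathbb N$ and $\varepsilon>0$ there is $x\in U$ with $y\in F(x)$ and $\|x\|_k\le R_k(y)+\varepsilon$ for all $k\le K$.*

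Section 2.2 shows that this contains the theorem of Ngai and Théra. Standardness is dropped, and the coefficient of $\|x\|_k$ may grow arbitrarily with $k$. The radius is optimal: for $F(x)=\int_0^x dz/(a+b|z|)$ on $\mathbb R$, with $a,b>0$, the solution has $|x|=R_{k_0}(y)$.

To treat $\ell>0$, assume that each $Z\in\{X,Y\}$ has **smoothing operators**. These are linear maps $S_j:Z\to Z$, $j\in\mathbb N$, such that for integers $0\le a\le b$,

$$\|S_jz\|_b\le c_b2^{j(b-a)}\|z\|_a,\qquad \|z-S_jz\|_a\le c_b2^{-j(b-a)}\|z\|_b.\tag{5}$$

Then $\|\cdot\|_0$ is a norm. Let $Z_0$ be the completion of $Z$ in this norm. Each $S_j$ extends to a continuous map $Z_0\to Z$. For $z\in Z_0$, real $r>0$ and $1\le p\le\infty$, define the real interpolation norms

$$\mathcal K_{j,K}(z)=\inf_{z'\in Z}\big(\|z-z'\|_0+2^{-jK}\|z'\|_K\big),\qquad
\|z\|_{r,p}=\Big\|\big(2^{jr}\mathcal K_{j,\lfloor r\rfloor+1}(z)\big)_{j\ge0}\Big\|_{\ell^p}.$$

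These are finite on $Z$, and $\|z\|_{k,\infty}\le C_k\|z\|_k$ for integers $k\ge1$. For the Sobolev grading, $\|\cdot\|_{r,2}$ is equivalent to the $H^r$ norm. For the $C^k$ grading and noninteger $r$, $\|\cdot\|_{r,\infty}$ is equivalent to the $C^r$ norm.

Fix integers $0\le d_0\le d$ and $\ell,m\ge0$, arbitrary sequences $a_k\ge1$ and $m_k\in\mathbb N$, and numbers $0<\gamma\le1$, $H\ge1$, $0<\rho'\le\infty$. Put

$$V=\{y\in Y:\|y\|_{k_0+d}<\rho'\},\qquad P_k(z,z')=(2+\|z\|_{m_k}+\|z'\|_{m_k})^{m_k}.$$

We impose the following conditions at every $(x,y)\in G$ with $y\in V$.

**(H)** For every $x'\in U$ there is $y'\in F(x')$ such that, for all $k$,

$$\|y'-y\|_k\le H\,P_k(x,x')\,\|x-x'\|_{m_k}^\gamma.$$

**(T)** Towards every $v\in Y$ there is a variation such that, for some $c=c(x,y,v)$ and all $i,k$,

$$\limsup_{i\to\infty}\|u_i\|_k\le a_k\big(\|v\|_{k+d}+\|x\|_{k+\ell}\|v\|_{d_0}\big),\tag{T1}$$

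$$\|u_i\|_k\le c\,a_k\big(1+\|v\|_{k+m}+\|x\|_{k+m}\big),\tag{T2}$$

$$\|v_i\|_k\le c\,\big(P_k(x,v)+\|y\|_k\big).\tag{T3}$$

In the **map case**, meaning that $F$ is a single-valued map $U\to Y$ and $V=Y$, condition (T3) is not required.

Conditions (T2) and (T3) play the role of the domination hypothesis (i) of [NT]. In the map case, (T) holds with $m=\max(\ell,d)$ whenever each $v$ is the directional derivative of $F$ at $x$ along some $u$ satisfying (1).

**Theorem 2 (main theorem).** *Assume (5), (H) and (T). Let*

$$s>\max(k_0,\;\ell-d+d_0),\qquad \sigma>0.$$

*There are constants $\delta>0$ and $C_r$ $(r>0)$, determined by $s,\sigma$ and the constants in the hypotheses other than $H$, with the following property. For every $y\in Y_0$ with $\|y\|_{s+d,\infty}\le\delta H^{-\sigma}$ there is $x\in X_0$ such that:*

1. *$\|x\|_{r,p}\le C_r\|y\|_{r+d,p}$ for all $r>0$ and all $1\le p\le\infty$.*
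2. *If $y\in Y$, then $x\in U$ and $y\in F(x)$.*
3. *In general, $(x,y)$ is the limit in $X_0\times Y_0$ of a sequence in $G$ which is Cauchy for $\|\cdot\|_k\times\|\cdot\|_{k+d}$ for every integer $k<s$.*

By assertion 3, nonsmooth data also have true solutions whenever $F$ extends to a map into $Y_0$ that is continuous for a norm $\|\cdot\|_k$ with $k_0\le k<s$.

**Corollary 3.** *Assume (5). Let $\mathcal C\subset Y$ be a closed convex cone. Let $f:U\to Y$ be Gâteaux differentiable, with $f(0)=0$ and*

$$\|Df(x)u\|_k\le H(2+\|x\|_{m_k})^{m_k}\|u\|_{m_k}\qquad(k\in\mathbb N).$$

*Suppose that for all $x\in U$ and $v\in Y$ there is $u$ satisfying (1) with $v-Df(x)u\in\mathcal C$. Then the conclusions of Theorem 2 hold for $F=f+\mathcal C$.*

**Theorem 4 (sharpness).** *Let $\ell\ge1$, $k_0=d=d_0=0$, $\rho=1$ and $V=Y$.*

*(a) Let $\omega$ be a concave modulus of continuity with $\limsup_{t\downarrow0}\omega(t)/t^\gamma=\infty$ for every $\gamma>0$. There are spaces satisfying (5) and a map $F$ satisfying (T), with*

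$$\|F(x)-F(x')\|_k\le C_k\,\omega(\|x-x'\|_0)\qquad(k\in\mathbb N),$$

*such that $F(U)$ is not a neighbourhood of $0$ in $Y$.*

*(b) Theorem 2 is false for $s=\ell$, even for maps with $\gamma=1$.*

*(c) Theorem 2 is false for $\sigma=0$, even for maps with $\gamma=1$.*

### 1.4 What is new

Suppose that the hypotheses of [ES] quoted above hold for all indices. Apply Corollary 3 to $\varepsilon^{-g}F_\varepsilon$, with $\mathcal C=\{0\}$, $H=\varepsilon^{-g}$ and $\sigma=(g'-g)/g$. For $\|y\|_{s+d,\infty}\le\delta\varepsilon^{g'}$ we obtain

$$\|x\|_{r,p}\le C_r\,\varepsilon^{-g}\|y\|_{r+d,p}\qquad\text{for all } r>0.$$

This removes both extra losses in (3), namely $s>s_1$ and the exponent $g'>g$. It also gives smooth solutions for smooth data.

The hypotheses are weaker as well. Theorem 2 covers multifunctions and needs no linear right inverse. It replaces (2) by Hölder continuity with arbitrary, non-tame losses $m_k$.

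There are some limits to the comparison. We work in Fréchet spaces, with integer losses and estimates for every index, whereas [ES] and [BH] need only a finite range of indices. Under their second-order hypotheses, Baldi and Haus reach the borderline $s=\ell-d+d_0$, which Theorem 4(b) rules out under ours. We claim neither uniqueness nor continuous dependence of the solution.

The new step is Proposition 6. We apply Ekeland's principle with an $\ell^1$ penalty on frequency decompositions. Comparing the Ekeland point with its own truncations shows that it is *more regular than the penalty requires*. This gain pays for the loss $\ell$.

## 2. Proof of Theorem 1

### 2.1 Approximate and exact solutions

The first step is a maximal element argument in the style of [BB]. Compare also the orbits used in [IZ1].

**Claim.** *Let $(x_0,y_0)\in G$ and $v\in Y$, with $y_0,\,y_0+v\in V$. Put*

$$\lambda_k=\big(\alpha_k(v)+\alpha'_k(v)\|x_0\|_k\big)\int_0^1\exp(t\alpha'_k(v))\,dt,$$

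*and suppose $\|x_0\|_{k_0}+\lambda_{k_0}<\rho$. Then for every $K$ and $\varepsilon>0$ there is $(x,y)\in G$ with $\|y-y_0-v\|_K\le\varepsilon$ and $\|x-x_0\|_k\le\lambda_k+\varepsilon$ for $k\le K$.*

*Proof.* For $0<\varepsilon'\le\varepsilon$, let $\phi_k$ be the convex solution of

$$\phi_k'=\alpha_k(v)+\alpha'_k(v)(\|x_0\|_k+\phi_k)+\varepsilon',\qquad\phi_k(0)=0.$$

The segment $[y_0,y_0+v]$ is a compact subset of $V$. We may therefore enlarge $K\ge k_0$ and then take $\varepsilon'$ so small that:

- the closed $\varepsilon'$-neighbourhood of the segment for $\|\cdot\|_K$ lies in $V$;
- $\phi_k(1)\le\lambda_k+\varepsilon$ for $k\le K$;
- $\|x_0\|_{k_0}+\phi_{k_0}(1)<\rho$.

For $z=(x,y)$ write $\|z\|_k=\|x\|_k+\|y\|_k$, and let $z_0=(x_0,y_0)$. Put

$$N_k=k\chi_k(v)+\alpha_k(v)+\alpha'_k(v)+\|v\|_k+1,\qquad \psi_k(t)=(1+\|z_0\|_k)\exp(N_kt).$$

If a variation at $z$ towards $v$ satisfies (4), then for all large $i$,

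$$\|(u_i,v_i)\|_k\le N_k(1+\|z\|_k)\quad\text{for all }k.\tag{6}$$

Indeed, this is immediate when $k$ exceeds the supremum in (4). For the finitely many other $k$, use the first part of (4) and $v_i\to v$.

Let $\mathcal A$ be the set of $(t,z)\in[0,1]\times G$ such that

$$\|x-x_0\|_k\le\phi_k(t)\ \ (k\le K),\qquad \|y-y_0-tv\|_K\le\varepsilon't,\qquad 1+\|z\|_k\le\psi_k(t)\ \ (k\in\mathbb N).$$

It is closed in $[0,1]\times X\times Y$ and contains $(0,z_0)$. Order it by declaring $(t,z)\preceq(t',z')$ when $t\le t'$ and $\|z'-z\|_k\le\psi_k(t')-\psi_k(t)$ for all $k$. Every nonempty chain is a Cauchy net, and its limit is an upper bound. By Zorn's lemma there is a maximal element $(t,z)$.

Suppose $t<1$. Since $y\in V$, there is a variation at $z$ towards $v$ satisfying (4). By (4) and (6), for large $i$,

$$\|u_i\|_k\le\phi_k'(t)\ \ (k\le K),\qquad \|v_i-v\|_K\le\varepsilon',\qquad \|(u_i,v_i)\|_k\le\psi_k'(t)\ \ (k\in\mathbb N).$$

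By convexity of $\phi_k$ and $\psi_k$, the point $(t+h_i,\,z+h_i(u_i,v_i))$ is then a strictly larger element of $\mathcal A$. Hence $t=1$, which proves the claim. ∎

Now let $y,K,\varepsilon$ be as in the theorem. We may assume $K\ge k_0$ and $R_{k_0}(y)+\varepsilon<\rho$. Choose $\varepsilon_0\in(0,1]$ with

$$(1+R_k(y)+\varepsilon_0)\exp(3\varepsilon_0)\le1+R_k(y)+\varepsilon\qquad(k\le K),$$

and put $\varepsilon_n=2^{-n}\varepsilon_0$. We construct $(x_n,y_n)\in G$ for $n\ge1$, with $y_n\in V$, such that for $k\le K+n$,

$$\|y-y_n\|_k,\ \alpha_k(y-y_n),\ \alpha_k'(y-y_n)\le\varepsilon_n,\qquad
\|x_{n+1}-x_n\|_k\le3\varepsilon_n(1+\|x_n\|_k).\tag{7}$$

The claim at $(0,0)$ with $v=y$ gives $(x_1,y_1)$, with $\|x_1\|_k\le R_k(y)+\varepsilon_0$ for $k\le K$.

At $(x_n,y_n)$ take $v=y-y_n$. Then $\lambda_k\le2\varepsilon_n(1+\|x_n\|_k)$ for $k\le K+n$. So for $k\le K$,

$$1+\|x_n\|_k+\lambda_k\le(1+\|x_1\|_k)\prod_{j=1}^n(1+3\varepsilon_j)\le1+R_k(y)+\varepsilon.$$

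The claim therefore applies. Used with high enough accuracy, it gives $(x_{n+1},y_{n+1})$.

By (7), $(x_n)$ is bounded in each seminorm, and hence Cauchy. Its limit $x$ satisfies the stated bounds, so $x\in U$. Since $y_n\to y$, we have $y\in F(x)$. ∎

### 2.2 Theorem 1 contains the Ngai–Théra theorem

In this subsection only, we use the notation of [NT, Theorem 2], with base point $(0,0)$, radius $r=\rho$ and $d=d_1+d_2$. Take $V=\{\|y\|_{k_0+d}<2\rho/a_{k_0+d_1}\}$. Their hypotheses (ii) and (i) give variations with $u_i\to u$ and

$$\|u\|_k\le a_k\|v\|_{k+d_2}+C(\|x\|_{k-d}+\nu_k')\|v\|_d,$$

$$\|u_i\|_k+\|v_i\|_k\le c\,\big(m_k\|u\|_{k+d_1}+\|x\|_k+\|y\|_k+\nu_k\big).$$

Since $\|x\|_{k+d_1-d}\le\|x\|_k$, condition (4) holds for suitable $\chi_k$, with

$$\alpha_k(v)=a_k\|v\|_{k+d_2}+C\nu'_k\|v\|_d,\qquad \alpha'_k(v)=C\|v\|_d.$$

For their weights $\beta_k$, put

$$b=\sum_k\beta_k\|y\|_k,\quad b'=\sum_k\frac{\beta_{k+d}\nu'_{k+d_1}}{a_{k+d_1}},\quad \beta=\sum_{k\ge d}\beta_k,\quad \kappa=\frac{\beta_{k_0+d}}{a_{k_0+d_1}}.$$

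They assume $g:=C(b+b')/\beta<1$ and $(1-\sqrt g)^{-2}b<\rho\kappa$. By monotonicity,

$$\|y\|_d\le b/\beta,\qquad a_{k_0+d_1}\|y\|_{k_0+d}\le b/\kappa,\qquad \nu'_{k_0}\le b'/\kappa.$$

Thus $y\in V$, and

$$R_{k_0}(y)\le\frac b\kappa\Big(1+\frac{Cb'}\beta\Big)\exp\frac{Cb}\beta\le\frac b\kappa\exp g\le\frac b\kappa(1-\sqrt g)^{-2}<\rho.$$

So Theorem 1 gives their conclusion.

## 3. Proof of Theorem 2

Constants $C,C_k,C_{k,N}$ may depend on $s,\sigma$ and the constants in the hypotheses. They never depend on $H$, on the step number $n$, or on the points involved.

### 3.1 Preparations

Splitting $z=S_jz+(z-S_jz)$ and optimising over $j$ gives

$$\|z\|_k\le C_k\|z\|_0^{1/2}\|z\|_{2k}^{1/2}.\tag{8}$$

Apply (8) to $x-x'$ in (H). After halving $\gamma$ and enlarging the $m_k$, we may assume that $m_k\ge k+1$ and that (H) reads

$$\|y'-y\|_k\le HP_k(x,x')\|x-x'\|_0^\gamma.\tag{9}$$

We may also assume $m\ge\max(\ell,d)$.

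Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. By (5) there is a nondecreasing sequence $B_k\ge1$ such that, in both spaces and for all $a,b,j\in\mathbb N$,

$$\|\Delta_jz\|_b\le B_aB_b2^{j(b-a)}\|z\|_a,\qquad \|S_jz\|_b\le B_b2^{jb}\|z\|_0.$$

Define

$$[z]_j=\sup_k\frac{\|z\|_k}{B_k2^{jk}}.$$

The elements with $[z]_j<\infty$ form a Banach space, and

$$[\Delta_jz]_j\le B_a2^{-ja}\|z\|_a\quad(a\in\mathbb N),\qquad [S_jz]_j\le\|z\|_0.\tag{10}$$

Next define

$$M_k=1\ \ (k\le0),\qquad M_k=k\,a_{k+1}B_{k+m+1}^3M_{k-1}\ \ (k\ge1),\qquad W_j=\max_{k\ge0}\frac{2^{jk}}{M_k}.$$

The maximum exists because $M_k\ge k!$. Both sequences are nondecreasing, $W_0=1$, and

$$2^{jk}\le M_kW_j\qquad(j\in\mathbb N,\ k\in\mathbb Z).\tag{11}$$

Finally put

$$D_k=B_{k+\ell}M_{k-m-2},\quad \Gamma_k=a_kB_{k+m}^2M_{k-2},\quad L=\max(\Gamma_0,B_1\Gamma_1),\quad \mu=\ell+m+2.$$

The definition of $M_k$ gives

$$B_{k+1}\Gamma_{k+1}\le LM_k\qquad(k\in\mathbb N).\tag{12}$$

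Fix $n\in\mathbb N$ and put $\theta=2^n$. Let $\mathcal E$ be the Banach space of sequences $\xi=(\xi_j)_{j\ge0}$ in $X$ with

$$|\xi|=\sum_jW_j[\xi_j]_{n+j}<\infty.$$

Write $\Sigma\xi=\sum_j\xi_j$. For $u\in X$ put $\Lambda u=(S_nu,\Delta_{n+1}u,\Delta_{n+2}u,\dots)$, so that $\Sigma\Lambda u=u$.

**Lemma 5.** *(a) For $\xi\in\mathcal E$ the series $\Sigma\xi$ converges in $X$, and*

$$\|\Sigma\xi\|_k\le B_kM_k\theta^k|\xi|,\qquad
\|\Sigma\xi\|_{k+\ell}\le D_k\theta^{k+\ell}\sum_j2^{j\mu}W_j[\xi_j]_{n+j}.$$

*(b) Suppose $\sup_{i,k}\|u_i\|_k/(\Gamma_k\theta^k)<\infty$, and $\limsup_i\|u_i\|_k\le A\Gamma_k\theta^k$ for every $k$. Then $\Lambda u_i\in\mathcal E$ and $\limsup_i|\Lambda u_i|\le2LA$.*

*Proof.* (a) We have $\|\xi_j\|_k\le B_k\theta^k2^{jk}[\xi_j]_{n+j}$. Apply (11). For the second bound, first write $2^{j(k+\ell)}=2^{j\mu}2^{j(k-m-2)}$.

(b) For $j\ge1$ choose $k=k(j)$ with $W_j=2^{jk}/M_k$. By (10) with $a=k+1$, and by (12),

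$$W_j[\Delta_{n+j}u_i]_{n+j}\le2^{-j}\frac{B_{k+1}}{M_k}\frac{\|u_i\|_{k+1}}{\theta^{k+1}}\le2^{-j}L\frac{\|u_i\|_{k+1}}{\Gamma_{k+1}\theta^{k+1}}.$$

Also $W_0[S_nu_i]_n\le L\|u_i\|_0/\Gamma_0$. Sum over $j$ and use the reverse Fatou lemma. ∎

We also need a way to measure errors in $Y$. Put

$$b_k=D_k+B_kM_k,\qquad Q_k=(4b_{m_k}\theta^{m_k+d})^{m_k}.$$

Call an element $z$ of $X$ or $Y$ *moderate* if $\|z\|_k\le b_k\theta^{k+d}$ for all $k$. For moderate $z,z'$,

$$\|z\|_k\le P_k(z,z')\le Q_k.\tag{13}$$

For $z\in Y$ define

$$q_n(z)=\frac{\|z\|_0}{HQ_0}\ \text{ in the map case},\qquad
q_n(z)=\sum_{k\ge0}\frac{2^{-k-1}\|z\|_k}{HQ_k}\ \text{ otherwise}.$$

The $Q_k$ increase with $n$, so $q_{n+1}\le q_n$.

### 3.2 One step, with an error of infinite order

Put

$$\ell_*=\max(0,\ell-d+d_0),\qquad \tau=\tfrac13(1-\ell_*/s)>0,\qquad \rho_0=\tfrac13\min(\rho,\rho',1).$$

Call $(x_0,y_0)\in G$ **$n$-admissible** if

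$$\|x_0\|_{k_0}\le\rho_0,\quad \|y_0\|_{k_0+d}\le\rho_0,\quad q_n(y_0)<\infty,\quad \|x_0\|_{k+\ell}\le D_k\theta^{k+d-d_0}\ \ (k\in\mathbb N).$$

**Proposition 6.** *There is $\eta_*\in(0,1]$, independent of $n$ and $H$, with the following property. Let $(x_0,y_0)$ be $n$-admissible, and let $v\in Y$ satisfy*

$$\eta:=\theta^d[v]_n\le\eta_*H^{-\sigma}\theta^{-s}.$$

*Then there are $w\in X$ and $e\in Y$ such that $(x_0+w,\,y_0+v+e)\in G$, $q_n(v+e)<\infty$, and for all $k\ge0$, $N\ge1$,*

$$\|w\|_k\le C_k\theta^k\eta,\qquad \|w\|_{k+\ell}\le\eta^\tau D_k\theta^{k+d-d_0},\qquad \|e\|_k\le C_{k,N}\eta^N.\tag{14}$$

*Proof.* If $\eta=0$, take $w=0$ and $e=0$. Assume $\eta>0$ and write $q=q_n$. We have

$$\theta\le\eta^{-1/s},\qquad H\le\eta^{-1/\sigma},\qquad \theta^{k_0}\eta\le\eta_*,\qquad \|v\|_k\le B_k\theta^{k-d}\eta.\tag{15}$$

In particular, $v$ is moderate and $q(v)<\infty$.

Put $R=40L\eta$. By Lemma 5(a), we can take $\eta_*$ so small that $B_0R\le1$ and $\|\Sigma\xi\|_{k_0}\le\rho_0$ whenever $|\xi|\le R$. For such $\xi$, the point $x_0+\Sigma\xi$ lies in $U$ and is moderate.

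Let $J_0\ge0$ be the largest integer with $2^{J_0\mu}\le\eta^{-\tau}$, and put

$$\varepsilon=3\sup_{J\ge J_0}2^{J(\mu+1)}W_J^{-\gamma}.$$

By (11), $W_J^{-\gamma}\le M_k^\gamma2^{-J\gamma k}$ for every $k$. Since $2^{-J_0}\le2\eta^{\tau/\mu}$, taking $k$ large gives

$$0<\varepsilon\le C_N\eta^N\quad\text{for every }N.\tag{16}$$

**Step 1: the Ekeland point.** Let $\mathcal M$ be the set of triples $\pi=(t,\xi,e)\in[0,1]\times\mathcal E\times Y$ with

$$|\xi|\le R,\qquad q(e)<\infty,\qquad (x_0+\Sigma\xi,\;y_0+tv+e)\in G.$$

Define

$$\operatorname{dist}(\pi,\pi')=\frac{|t-t'|}2+\frac{|\xi-\xi'|}R+\frac{q(e-e')}\varepsilon,\qquad
\Phi(\pi)=1-t+\frac{2|\xi|}R+\frac{2q(e)}\varepsilon.$$

The metric space $\mathcal M$ is complete. In the map case, $F$ is continuous by (9), so $e\in Y$ is a continuous function of $(t,\xi)$. Otherwise, $\{q<\infty\}$ is a Banach space continuously embedded in $Y$, and completeness follows from the closedness of $G$.

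The function $\Phi$ is continuous and nonnegative, and $\Phi(0,0,0)=1$. Ekeland's variational principle [E1] gives $\pi=(t,\xi,e)\in\mathcal M$ with $\Phi(\pi)\le1$ and

$$\Phi(\pi')-\Phi(\pi)+\operatorname{dist}(\pi,\pi')\ge0\qquad(\pi'\in\mathcal M).\tag{17}$$

Put $w=\Sigma\xi$, $x=x_0+w$ and $y=y_0+tv+e$. Then $|\xi|\le R/2$ and $q(e)\le\varepsilon/2$. Lemma 5(a) gives the first bound in (14).

**Step 2: the error.** Outside the map case, $\|e\|_k\le2^kHQ_k\varepsilon$.

In the map case, $\|e\|_0\le HQ_0\varepsilon$. Also $e=F(x)-F(x_0)-tv$ and $\|w\|_0\le1$, so $\|e\|_{2k}\le2HQ_{2k}$ by (9) and (13). By (8), $\|e\|_k\le C_kH(Q_0Q_{2k}\varepsilon)^{1/2}$.

By (15), $H$ and each $Q_k$ are bounded by a constant times a power of $1/\eta$. So (16) gives the third bound in (14) in both cases. In particular $\|y\|_{k_0+d}\le\rho_0+C\eta_*$, and hence $y\in V$ if $\eta_*$ is small.

**Step 3: gain of regularity.** For $J\ge J_0$, let $\xi'$ be obtained from $\xi$ by replacing all terms of index $j\ge J$ by $0$. Put

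$$x'=x_0+\Sigma\xi',\qquad T_J=\sum_{j\ge J}W_j[\xi_j]_{n+j}.$$

Then

$$|\xi-\xi'|=T_J,\qquad |\xi'|=|\xi|-T_J,\qquad \|x-x'\|_0\le B_0T_J/W_J\le1/W_J.$$

By (9) and (13), there is $y'\in F(x')$ with $q(y'-y)\le W_J^{-\gamma}$. Testing (17) with $\pi'=(t,\xi',e+y'-y)$ gives

$$\frac{T_J}R\le\frac3\varepsilon W_J^{-\gamma}\le2^{-J(\mu+1)}.$$

Splitting the following sum at $J_0$, we get

$$\sum_j2^{j\mu}W_j[\xi_j]_{n+j}\le2^{J_0\mu}\frac R2+R\sum_{j\ge J_0}2^{-j}\le3R\eta^{-\tau}.$$

Now $\theta^{\ell_*}\le\eta^{-\ell_*/s}=\eta^{3\tau-1}$. So Lemma 5(a) yields

$$\|w\|_{k+\ell}\le120L\,\eta^{2\tau}D_k\theta^{k+d-d_0}.$$

This gives the second bound in (14) once $120L\eta_*^\tau\le1$. Consequently

$$\|x\|_{k+\ell}\le2D_k\theta^{k+d-d_0}\qquad(k\in\mathbb N).\tag{18}$$

**Step 4: $t=1$.** Suppose $t<1$, and take the variation at $(x,y)$ towards $v$ given by (T). By (T1), (15) and (18),

$$\limsup_i\|u_i\|_k\le a_k(B_{k+d}+2B_{d_0}D_k)\theta^k\eta\le3\eta\,\Gamma_k\theta^k.$$

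Using (18) with $k+m-\ell$ in place of $k$ gives $\|x\|_{k+m}\le2B_{k+m}M_{k-2}\theta^{k+m+d}$. So (T2) gives

$$\|u_i\|_k\le4c\,\theta^{m+d}\,\Gamma_k\theta^k\qquad\text{for all } i,k.$$

By Lemma 5(b), $\limsup_i|\Lambda u_i|\le6L\eta$.

Moreover $q(v_i-v)\to0$. This is immediate in the map case. Otherwise (T3) and (13) give $\|v_i-v\|_k\le(c+1)(Q_k+\|y\|_k)$. Since $q(y)\le q(y_0)+q(v)+q(e)<\infty$, dominated convergence applies.

For large $i$, the triple

$$\pi'=\big(t+h_i,\ \xi+h_i\Lambda u_i,\ e+h_i(v_i-v)\big)$$

therefore lies in $\mathcal M$. Insert it in (17) and divide by $h_i$:

$$0\le-\frac12+\frac{3|\Lambda u_i|}R+\frac{3q(v_i-v)}\varepsilon.$$

The upper limit of the right side is at most $-\frac12+\frac{18}{40}<0$. This contradiction proves $t=1$. ∎

### 3.3 The iteration

We use Hörmander's telescoping scheme [Hö], with dyadic summation as in [BH]. Proposition 6 replaces the Newton step.

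Let $y$ be as in Theorem 2 and put $g_n=2^{nd}[\Delta_ny]_n$. Applying (10) with $a=0$ and $a=K$ gives $[\Delta_ny]_n\le B_K\mathcal K_{n,K}(y)$. Thus

$$\|(2^{nr}g_n)\|_{\ell^p}\le B_{\lfloor r+d\rfloor+1}\|y\|_{r+d,p}.\tag{19}$$

Put $K_0=\lfloor s+d\rfloor+1$ and $\zeta=2B_{K_0}\delta H^{-\sigma}$, so that $g_n\le\frac12\zeta2^{-ns}$. Take $\delta$ so small that $2B_{K_0}\delta\le\eta_*$.

Start from $(x_0,y_0)=(0,0)$ and $e_{-1}=0$. Write $E_n=\sum_{0\le i<n}e_i$, with empty sums equal to $0$. At step $n$ put

$$v_n=\Delta_n(y-E_{n-1})-S_ne_{n-1},\qquad \eta_n=2^{nd}[v_n]_n.$$

Take $w_n,e_n$ from Proposition 6, and set

$$x_{n+1}=x_n+w_n,\qquad y_{n+1}=y_n+v_n+e_n.$$

To justify this, we show by induction that $\eta_n\le\zeta2^{-ns}$ and that $(x_n,y_n)$ is $n$-admissible. Assume both statements for all $i<n$.

For any $K$, the last bound in (14), with $(N-1)s\ge K+1$, gives

$$\|e_i\|_K\le C_K\zeta\,\eta_i2^{-i(K+1)}\qquad(i<n).\tag{20}$$

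Let $\bar\eta_n=\max_{i<n}\eta_i$, with $\bar\eta_0=0$. By (10) and (20),

$$\eta_n\le g_n+B_K2^{n(d-K)}\|E_{n-1}\|_K+2^{nd}\|e_{n-1}\|_0\le g_n+C_K'\zeta\,\bar\eta_n2^{n(d-K)}.\tag{21}$$

Take $K=K_0$, and $\delta$ so small that $C'_{K_0}\zeta\le\frac12$. Then $\eta_n\le g_n+\frac12\bar\eta_n2^{-ns}$. This proves $\eta_n\le\zeta2^{-ns}$. By induction it also gives

$$\eta_n\le2\sup_ig_i.\tag{22}$$

For admissibility, (14), (15) and $s>k_0$ give

$$\|x_n\|_{k_0}+\|y_n\|_{k_0+d}\le C\sum_{i<n}2^{ik_0}\eta_i\le C\zeta,\qquad
\|x_n\|_{k+\ell}\le D_k2^{n(k+d-d_0)}\sum_{i<n}\eta_i^\tau.$$

For small $\delta$ we have $C\zeta\le\rho_0$ and $\sum_{i<n}\eta_i^\tau\le1$, uniformly in $n$. Also $q_n(y_n)\le\sum_{i<n}q_i(v_i+e_i)<\infty$. This completes the induction.

**Estimates.** Given $r>0$, use (21) with an integer $K>r+d$, and then (22) and (19). This gives

$$\|(2^{nr}\eta_n)\|_{\ell^p}\le C_r\|(2^{nr}g_n)\|_{\ell^p}\le C_r'\|y\|_{r+d,p}.\tag{23}$$

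The series $x=\sum_nw_n$ converges in $X_0$. Now let $K=\lfloor r\rfloor+1$, and take $z'=\sum_{n\le j}w_n$ in the definition of $\mathcal K_{j,K}(x)$. By (14),

$$2^{jr}\mathcal K_{j,K}(x)\le C_0\sum_{n>j}2^{-(n-j)r}\,2^{nr}\eta_n+C_K\sum_{n\le j}2^{-(j-n)(K-r)}\,2^{nr}\eta_n.$$

Young's convolution inequality and (23) prove assertion 1.

**Convergence.** The $v_i$ telescope: $\sum_{i\le n}v_i=S_n(y-E_n)$. Hence

$$y_{n+1}-y=e_n-(I-S_n)(y-E_n).$$

By (5), $\|(I-S_n)y\|_0\le C\mathcal K_{n,K_0}(y)\to0$. By (5) and (20), $\|(I-S_n)E_n\|_0\le C2^{-n}$ and $\|e_n\|_0\to0$. So $y_n\to y$ in $Y_0$.

By (14) and (15),

$$\|x_{n+1}-x_n\|_k+\|y_{n+1}-y_n\|_{k+d}\le C_k2^{nk}\eta_n.$$

This is summable for $k<s$, which proves assertion 3.

If $y\in Y$, then (23) shows that it is summable for every $k$. So $(x_n,y_n)\to(x,y)$ in $X\times Y$, with $\|x\|_{k_0}\le\rho_0$. Since $G$ is closed in $U\times Y$, we get $y\in F(x)$. This proves assertion 2. ∎

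### 3.4 Proof of Corollary 3

The mean value inequality gives

$$\|f(x')-f(x)\|_k\le HP_k(x,x')\|x-x'\|_{m_k}.$$

So $f$ is continuous, $G$ is closed, and (H) holds with $\gamma=1$ and $y'=y+f(x')-f(x)$.

Given $(x,y)\in G$ and $v$, choose $u$ as in the statement. Choose $h_i\downarrow0$ with $h_i\le1$ and $x+h_iu\in U$, and put

$$u_i=u,\qquad v_i=v+\frac{f(x+h_iu)-f(x)}{h_i}-Df(x)u.$$

This is a variation, because

$$y+h_iv_i-f(x+h_iu)=(y-f(x))+h_i(v-Df(x)u)\in\mathcal C.$$

Conditions (T1) and (T2) follow from (1). Finally,

$$\|v_i-v\|_k\le2H(2+2\|x\|_{m_k}+\|u\|_{m_k})^{m_k}\|u\|_{m_k}.$$

By (1), the right side is at most $H$ times a polynomial in finitely many norms of $x$ and $v$. So (T3) holds after enlarging the $m_k$, independently of $H$. ∎

## 4. Proof of Theorem 4

**A family of examples.** For $j\ge1$ take numbers $\mu_j\ge2$ and $\vartheta_j\ge1$. Put

$$\lambda_j=\mu_j\vartheta_j,\qquad \varepsilon_j=\mu_j^{-j},\qquad t_j=\varepsilon_j\lambda_j^{-\ell},\qquad A_j=\log(1+1/t_j)\ge1.$$

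Let $X$ and $Y$ be the spaces of real sequences for which, respectively, all the norms

$$\|x\|_k=\sup_j\lambda_j^k|x_j|,\qquad \|y\|_k=\sup_j\vartheta_j^k|y_j|$$

are finite. Let $S_n$ keep the coordinates with $\lambda_j\le2^n$ in $X$, and those with $\vartheta_j\le2^n$ in $Y$. Then (5) holds with constants $1$.

On $U=\{\|x\|_0<1\}$ define $F(x)_j=f_j(x_j)$, where

$$f_j(z)=\int_0^z\frac{dz'}{\varepsilon_j+\lambda_j^\ell|z'|}.$$

For $|z|,|z'|\le1$,

$$|f_j(z)|\le A_j\lambda_j^{-\ell},\qquad |f_j(z)-f_j(z')|\le2A_j\lambda_j^{-\ell}\min\big(1,|z-z'|/t_j\big).\tag{24}$$

Let $y^{(j)}$ have $j$-th coordinate $2A_j\lambda_j^{-\ell}$ and all other coordinates $0$. By (24), $y^{(j)}\notin F(U)$.

**Verification of (T).** Suppose that $F(U)\subset Y$, $\vartheta_j\to\infty$ and $A_j=O(\vartheta_j)$. These properties will hold in (a) and (b). Given $x\in U$ and $v\in Y$, let $u$ have coordinates $(\varepsilon_j+\lambda_j^\ell|x_j|)v_j$. Then

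$$\|u\|_k\le\Big(\sup_j\mu_j^{k-j}\Big)\|v\|_k+\|x\|_{k+\ell}\|v\|_0.\tag{25}$$

The supremum is finite, so (1) holds.

As $h\downarrow0$, the $j$-th coordinate of $(F(x+hu)-F(x))/h$ tends to $v_j$. We bound it uniformly in $h$.

- If $h\lambda_j^\ell|v_j|\le\frac12$, the denominator in the integral stays at least half its initial value. The coordinate is then at most $2|v_j|$ in absolute value.
- Otherwise (24) bounds it by $2A_j\lambda_j^{-\ell}/h\le4A_j|v_j|$.

Since $\vartheta_j^kA_j|v_j|\to0$ as $j\to\infty$ for each $k$, the quotient converges to $v$ in $Y$. Thus (T) holds.

**(a)** Take $\vartheta_j=\mu_j^{1/j}$, so that $t_j=\mu_j^{-(j+\ell+\ell/j)}$. By the assumption on $\omega$, for each $j$ there are arbitrarily large $\mu_j$ with $\omega(t_j)\ge\mu_j^{-1/2}$. Choose one so large that also $\vartheta_j\ge\max(j,A_j)$.

Concavity and monotonicity give $\min(1,t/t_j)\le\omega(t)/\omega(t_j)$. So by (24),

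$$\|F(x)-F(x')\|_k\le2\Big(\sup_j\mu_j^{(k+1)/j-1/2}\Big)\,\omega(\|x-x'\|_0).$$

The supremum is finite, and in particular $F(U)\subset Y$. On the other hand, $\|y^{(j)}\|_k\le2\mu_j^{(k+1)/j-1}\to0$ for each $k$. Hence $F(U)$ is not a neighbourhood of $0$.

**(b)** Take $\mu_j=2^j$ and $\vartheta_j=1/\varepsilon_j=2^{j^2}$. Then $A_j=O(j^2)$. Since $f_j'\le\vartheta_j$,

$$\|F(x)-F(x')\|_k\le\|x-x'\|_{k+1},$$

so (H) holds with $\gamma=1$. But

$$\|y^{(j)}\|_{\ell,\infty}\le C\|y^{(j)}\|_\ell=2CA_j2^{-j\ell}\to0.$$

So no $\delta>0$ works for $s=\ell$.

**(c)** Take $\mu_j=2^j$ and $\vartheta_j=1$, and regard each $f_j$ separately as a map between one-dimensional graded spaces. Conditions (5) and (T) hold with constants independent of $j$, by (25). Condition (H) holds with $\gamma=1$, $m_k=0$ and $H=1/\varepsilon_j$. The range of $f_j$ has radius $A_j2^{-j\ell}\to0$. So for no $s$ can the radius in Theorem 2 be independent of $H$. ∎

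With $\ell=1$, example (a) also shows that Theorem 1 becomes false if $\|x\|_k$ is replaced by $\|x\|_{k+1}$ in (4). Some hypothesis such as (H) is therefore needed as soon as one derivative is lost in the base point.
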